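\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\conv}{\mathrm{conv}\,}

\begin{document}

\title{Small subset sums via connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $n$ vectors from the unit ball of a $d$-dimensional normed space add up to zero. Ambrus, B\'ar\'any and Grinberg proved that for each $k\le n$, some $k$ of them have a sum of norm at most $\lceil d/2\rceil$, and that this is optimal. We give a short proof with no case analysis, based on the connectedness of the graph of a polytope. We also recover the weighted version of their theorem.
\end{abstract}

\subjclass[2020]{52A40, 52B05}
\keywords{Vector sums, linear dependencies, graph of a polytope.}

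\maketitle

\section{Notation, background, results}

Throughout, $B$ is the unit ball of a norm $\|.\|$ on $\R^d$, and $v_1,\dots,v_n$ are vectors in $\R^d$, not necessarily distinct. We write $[n]=\{1,\dots,n\}$, and $s(I)=\sum_{i\in I}v_i$ for $I\subset[n]$. A coordinate of a point of $[0,1]^n$ is \emph{fractional} if it is neither $0$ nor $1$. The all-zero and all-one points are denoted by $\zero$ and $\one$.

\medskip
By a theorem of Steinitz \cite{St}, in the quantitative form due to Grinberg and Sevastyanov \cite{GS}, vectors in $B$ with zero sum can be ordered so that every partial sum lies in $dB$. If only one partial sum, of prescribed length, has to be short, then about half of this bound suffices. B\'ar\'any and Jer\'onimo-Castro \cite{BJ} showed this for three out of six vectors in the plane. The general statement is the main theorem of Ambrus, B\'ar\'any and Grinberg \cite[Theorem 1]{ABG}.

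\begin{theorem}\label{main}
Let $v_1,\dots,v_n\in B$ have sum zero, and let $0\le k\le n$ be an integer. Then some $k$-element set $I\subset[n]$ satisfies
\[
\|s(I)\|\le \left\lceil \frac d2\right\rceil .
\]
\end{theorem}

Our aim is a simpler proof. The argument in \cite{ABG} takes a vertex of the polytope
\[
\Big\{x\in[0,1]^n:\ \sum x_iv_i=0,\ \sum x_i=k\Big\}
\]
and selects the $k$ vectors with the largest coefficients. Up to $d+1$ coefficients are fractional, and an averaging estimate gives the bound $(d+1)/2$. Removing the extra $1/2$ for even $d$ takes a second stage. The vertex is moved along a further linear dependence until a coefficient reaches $0$ or $1$, the two outcomes are estimated separately, and a remaining case is handled by passing to complements. The same reduction to a vertex, together with a rounding inequality of Tinarrage \cite{Ti}, has recently given the exact constant for the Euclidean norm; see Pinasco \cite{Pi}. For general norms we know of no proof besides that of \cite{ABG}.

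\medskip
We keep two ideas from \cite{ABG}: working in a polytope of linear dependencies, a method already used in \cite{GS} and surveyed in \cite{Ba}, and selecting the $k$ largest coefficients. But we drop the equation $\sum x_i=k$ and prescribe instead how many coefficients equal $1$ and how many equal $0$. This step, Lemma~\ref{split} below, appears to be new. After it, one application of the triangle inequality gives the theorem, for both parities of $d$ at once.

\medskip
The same approach proves the weighted version \cite[Theorem 7]{ABG}, in its corrected form. We treat it separately in Section~\ref{weighted}, as Theorem~\ref{main} does not depend on it.

\begin{theorem}\label{weights}
Let $v_1,\dots,v_n\in B$, and let $\lambda\in[0,1]^n$ be such that $k=\sum\lambda_i$ is an integer. Then some $k$-element set $I\subset[n]$ satisfies
\[
\Big\|s(I)-\sum_{i=1}^n\lambda_iv_i\Big\|\le \left\lceil \frac d2\right\rceil .
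\]
\end{theorem}

We use one textbook fact: \emph{the graph of a convex polytope, that is, the union of its vertices and edges, is connected} \cite[Chapter 3]{Zi}. Indeed, take a linear function that is maximized at a single vertex; the simplex method leads from any vertex to that one along edges.

\section{Proof of Theorem~\ref{main}}\label{proof}

The linear dependencies with coefficients in $[0,1]$ form the polytope
\[
P=\Big\{x\in[0,1]^n:\ \sum_{i=1}^n x_iv_i=0\Big\}.
\]
As the vectors sum to zero, both $\zero$ and $\one$ are vertices of $P$.

\begin{lemma}\label{split}
Let $a,b\le n$ be integers, possibly negative, with $a+b\le n-d$. Then some $x\in P$ has at least $a$ coordinates equal to $1$ and at least $b$ coordinates equal to $0$.
\end{lemma}

\begin{proof}
A point $x$ of the graph $G$ of $P$ has at most $d+1$ fractional coordinates. Otherwise the linear dependencies among the corresponding vectors form a space of dimension at least $2$, so $x$ is the centre of a small two-dimensional disc in $P$, and cannot be a vertex or lie on an edge.

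So each point of $G$ has at least $n-d-1\ge a+b-1$ coordinates in $\{0,1\}$. Hence $G$ is the union of the two closed sets
\begin{align*}
X&=\{x\in G:\ x \text{ has at least $a$ ones}\},\\
Y&=\{x\in G:\ x \text{ has at least $b$ zeros}\}.
\end{align*}
Since $\one\in X$, $\zero\in Y$, and $G$ is connected, $X$ and $Y$ intersect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume $k\ge1$ and put $r=\lceil d/2\rceil$. Lemma~\ref{split} gives $x\in P$ with at least $k-r$ ones and at least $n-k-r$ zeros. Renumber the vectors so that $x_1\ge\dots\ge x_n$, and let $I=[k]$ and $t=x_k$. Then
\begin{equation}\label{round}
s(I)-\sum_{i=1}^n x_iv_i=\sum_{i\le k}(1-x_i)v_i-\sum_{i>k}x_iv_i ,
\end{equation}
and the left-hand side equals $s(I)$. The ones of $x$ come first and the zeros last, so each sum on the right has at most $r$ non-zero coefficients. These are at most $1-t$ in the first sum, and at most $t$ in the second. Therefore
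\[
\|s(I)\|\le r(1-t)+rt=r. \qedhere
\]
\end{proof}

\medskip\noindent
{\bf Remark 1.} For completeness, we recall the example from \cite{ABG} which shows that the bound is attained. Let $v_1,\dots,v_{d+1}$ span $\R^d$ and sum to zero, and let $B=\conv\{\pm v_1,\dots,\pm v_{d+1}\}$. The norm of a vector is the least value of $\sum|c_i|$ over its representations $\sum c_iv_i$, and any two representations differ by a multiple of $\one$. As $d+1-r\ge r$, every $r$-element set $I$ has
\[
\|s(I)\|=\min_{c\in\R}\big(r|1-c|+(d+1-r)|c|\big)\ge r.
\]

\medskip\noindent
{\bf Remark 2.} The proof gives a stronger statement that involves no norm. Let $v_1,\dots,v_n\in\R^d$ sum to zero, so that $C=\conv\{v_1,\dots,v_n\}$ contains the origin, and let $p,q\ge0$ be integers with $p+q=d$. Apply Lemma~\ref{split} with $a=k-q$ and $b=n-k-p$. The two sums on the right of \eqref{round} then lie in $(1-t)qC$ and $tpC$, respectively. So there is a $k$-element set $I$ with
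\[
s(I)\in\conv\big(qC\cup(-pC)\big).
\]
Theorem~\ref{main} follows from the case $p=\lfloor d/2\rfloor$, $q=\lceil d/2\rceil$.

\section{The weighted version, proof of Theorem~\ref{weights}}\label{weighted}

We may assume $0<k<n$. Put $r=\lceil d/2\rceil$, and now let
\[
P=\Big\{x\in[0,1]^n:\ \sum x_iv_i=\sum\lambda_iv_i\Big\},
\]
a polytope containing $\lambda$. Define $G$, $X$ and $Y$ as in the proof of Lemma~\ref{split}, with $a=k-r$ and $b=n-k-r$. The count made there again shows that $G=X\cup Y$. If $X$ and $Y$ share a point, then the estimate of \eqref{round} in Section~\ref{proof} applies to it, and we are done.

Otherwise, by connectedness, $X$ or $Y$ is empty. Replacing $\lambda$, $k$ and $I$ by $\one-\lambda$, $n-k$ and $[n]\setminus I$ gives an equivalent problem in which zeros and ones are interchanged. So we may assume that $X$ is empty and $Y=G$.

Let $x$ be a vertex of $P$ maximizing $\sum x_i$, so that $\sum x_i\ge k$. The vectors corresponding to its fractional coordinates are linearly independent, so there are at most $d$ of them. Renumber so that $x_1\ge\dots\ge x_n$, let $I=[k]$ and $t=x_k$, and set
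\[
D=\sum_{i\le k}(1-x_i),\qquad E=\sum_{i>k}x_i .
\]
By \eqref{round}, it suffices to show that $D+E\le r$. Let $q$ and $p$ be the numbers of non-zero terms in $D$ and $E$, respectively. Then $D\le q(1-t)$ and $E\le pt$. Since $x\in Y\setminus X$, we have $p\le r<q$, and in particular $t<1$. Since $\sum x_i\ge k$, we have $D\le E$.

If $t\le 1/2$, then $D+E\le 2E\le 2pt\le r$. If $t>1/2$, then all the $p+q$ coordinates just counted are fractional, so $p+q\le d$ and
\[
D+E\le q(1-t)+pt=\frac{p+q}2-(q-p)\Big(t-\frac12\Big)\le\frac d2\le r.
\]
This proves Theorem~\ref{weights}. \qed

\end{document}
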